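\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\mT{\mathbb{T}}
\def\mG{\mathbb{G}}
\def\CP{{\cal P}}
\def\CG{{\cal G}}
\def\gh{\mathfrak{h}}
\def\der{\partial}
\def\d{\delta}
\def\l{\lambda}
\def\o{\omega}
\def\s{\sigma}
\def\v{\varphi}
\def\ad{{\rm ad}\,}
\def\Aut{{\rm Aut}}
\def\St{{\rm St}}
\def\SL{{\rm SL}}
\def\Sp{{\rm Sp}}
\def\Frac{{\rm Frac}}

\title{Automorphisms of the Weyl algebras that commute with a torus,\\
and reductive groups of symplectic automorphisms of $\C^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n$ be the complex Weyl algebra, $\mT^n$ its diagonal torus of automorphisms, and $T_a\subset \mT^n$ the kernel of a primitive character $a\in\N^n$. For all $n$ and $a$, explicit generators are given for the centralizer of $T_a$ in $\Aut(A_n)$. All its elements are tame. When $a_1+\cdots+a_n\geq 3$, the centralizer is
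$$\mT^n\ltimes (U_+ * U_-),$$
where $U_\pm$ are vector groups of countable dimension. The Poisson version of this description is used to prove that every reductive group of positive dimension acting faithfully on $\C^4$ by polynomial symplectomorphisms is conjugate, by a polynomial symplectomorphism, to a subgroup of $\Sp_4(\C)$.

{\em Key Words: Weyl algebra, Poisson algebra, tame automorphism, generalized Weyl algebra, locally nilpotent derivation, linearization.}

{\em Mathematics subject classification 2020: 16W20, 16S32, 14R10, 14R20, 17B63.}

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Preliminaries on strongly nilpotent elements.
\item The centralizers of the tori $T_a$ in $\Aut(A_n)$.
\item Graded polarizations of the algebra $\CP_2$.
\item Tori of automorphisms of the algebra $\CP_2$.
\item Reductive groups of automorphisms of the algebra $\CP_2$.
\end{enumerate}
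\end{abstract}

\section{Introduction}

The ground field is $\C$, and $\N=\{0,1,\ldots\}$. The Weyl algebra is $A_n=\C\langle x_1,\ldots,x_n,\der_1,\ldots,\der_n\rangle$, and $H_i=\der_ix_i$. Its Poisson counterpart is $\CP_n=\C[x_1,\ldots,x_n,y_1,\ldots,y_n]$, with bracket $\{y_i,x_j\}=\d_{ij}$ and symplectic form $\o=\sum dy_i\wedge dx_i$. The torus $\mT^n$ acts on both algebras, multiplying $x_i$ by a scalar and $\der_i$ (or $y_i$) by its inverse. An automorphism is {\em tame} if it is a product of linear automorphisms and automorphisms $\exp\ad p(x_1,\ldots,x_n)$.

Dixmier \cite{Dix68} proved that all automorphisms of $A_1$ are tame. The problem of finding generators of $\Aut(A_n)$ for $n\geq2$ motivated Bavula's computation \cite{Bav} of the automorphism group of the Jacobian algebra, in which the elements $H_i$ and their stabilizer play a central role. We solve this problem for the stabilizers in $\Aut(A_n)$ of the rational hyperplanes in the span of the $H_i$.

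\medskip
{\it Definition.} Let $a\in\N^n$ have greatest common divisor $1$. Put $k=\sum a_i$, $X=x^a$, $Y=\der^a$, and
$$\gh_a=\Big\{\sum c_iH_i \,\Big|\, \sum c_ia_i=0\Big\},\qquad T_a=\{\gamma\in\mT^n\,|\,\gamma^a=1\},$$
$$U_+=\{\exp\ad p(X)\,|\,p\in\C[t]\},\qquad U_-=\{\exp\ad p(Y)\,|\,p\in\C[t]\}.$$
The pointwise stabilizer $\St(\gh_a)$ of $\gh_a$ in $\Aut(A_n)$ is the centralizer of $T_a$ (Section 3). Every subtorus of codimension one in $\mT^n$ becomes some $T_a$ after Fourier transforms in some of the variables.

\begin{itemize}
\item (Theorem \ref{weyl}) {\em The group $\St(\gh_a)$ is generated by $\mT^n$, $U_+$ and $U_-$. If $k\geq3$ then $\St(\gh_a)=\mT^n\ltimes(U_+*U_-)$.}
\end{itemize}

For $n=1$ this is Dixmier's theorem. For $a=(1,1)$, the invariants of $T_a$ form a quadratic central extension of $U(\mathfrak{sl}_2)$, an algebra that has wild automorphisms \cite{Jos}. Nothing similar happens in $\St(\gh_a)$, because its elements are determined modulo $T_a$ by their action on a single central quotient of the invariants.

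Let $\CG$ be the group of Poisson automorphisms of $\CP_2$. An {\em algebraic subgroup} of $\CG$ is a linear algebraic group acting faithfully and rationally on $\CP_2$ by Poisson automorphisms.

\begin{itemize}
\item (Theorem \ref{red}) {\em Every reductive algebraic subgroup of $\CG$ of positive dimension, connected or not, is conjugate in $\CG$ to a subgroup of $\Sp_4(\C)$.}
\end{itemize}

Without a symplectic form, the corresponding statement holds on $\C^3$, by Kaliman, Koras, Makar-Limanov and Russell \cite{KKMR} and Kraft and Russell \cite{KR}. It fails on $\C^4$, by Schwarz's example for $O_2(\C)$ \cite{Sch}.

Two limitations should be stated. First, we do not find generators of the whole group $\Aut(A_n)$. Second, Theorem \ref{red} is proved for $\CP_2$ and not for $A_2$. Belov-Kanel and Kontsevich \cite{BK} conjectured that $\Aut(A_n)$ is canonically isomorphic to the group of Poisson automorphisms of $\CP_n$ (see also \cite{KEY}). We do not use this conjecture.

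The logical structure is as follows. Section 2 contains a rigidity lemma for strongly nilpotent elements. In Section 3 it is combined with the theorems of Dixmier \cite{Dix68,Dix73} and of Bavula and Jordan \cite{BJ} on generalized Weyl algebras. In Section 4 the subalgebra $\C[x_1,x_2]$ is degenerated to one that is stable under a given torus. Passing to leading terms of locally nilpotent derivations is a standard device, going back to Rentschler and Makar-Limanov (see \cite{Fre}). This produces homogeneous Darboux coordinates with poles, and the poles are removed in Section 5. Section 6 treats reductive groups, using theorems of Makar-Limanov \cite{ML} and Panyushev \cite{Pan}.

\section{Preliminaries on strongly nilpotent elements}

An element $f$ of $A_n$ or $\CP_n$ is {\em strongly nilpotent} if $\ad f$ is locally nilpotent. We use the following standard facts \cite{Fre}.

\begin{itemize}
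\item The kernel of a locally nilpotent derivation $\d$ of a commutative domain is factorially closed. If $z$ divides $\d z$ then $\d z=0$.
\item Let $\CP_n$ be graded by an ordered abelian group, with bracket of degree zero. The top component of a strongly nilpotent element is strongly nilpotent, and the top components of commuting elements commute.
\item The principal symbol of a strongly nilpotent element of $A_n$ is strongly nilpotent in $\CP_n$.
\end{itemize}

The last two facts follow by taking the top component of an iterated bracket.

Put $h_i=x_iy_i$. A monomial is {\em reduced} if it is divisible by no $h_i$. Each eigenvector of $\mT^n$ in $\CP_n$ has the form $m\,\v(h_1,\ldots,h_n)$ with $m$ reduced.

\begin{lemma}\label{mono}
If $m$ is reduced and $f=m\,\v(h_1,\ldots,h_n)$ is strongly nilpotent, then $\v$ is constant.
\end{lemma}

{\it Proof}. For each $i$, choose $z_i\in\{x_i,y_i\}$ that commutes with $m$. Then $\{f,z_i\}=\pm m\frac{\der\v}{\der h_i}z_i$ is divisible by $z_i$, so it is zero. $\Box$

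\medskip
The ring of invariants of $T_a$ in $\CP_n$ is $\bigoplus_{j\in\Z}\C[h_1,\ldots,h_n]\,m_j$, where $m_j=x^{ja}$ and $m_{-j}=y^{ja}$ for $j\geq0$. Let $I$ be its ideal generated by the elements $\sum c_ih_i$ with $\sum c_ia_i=0$.

\begin{lemma}\label{rigid}
The ideal $I$ contains no nonzero strongly nilpotent element.
\end{lemma}

{\it Proof}. The top $\mT^n$-component of such an element would be $m_j\v$, where $\v\neq0$ vanishes on the line $\C a$. This contradicts Lemma \ref{mono}. $\Box$

\section{The centralizers of the tori $T_a$ in $\Aut(A_n)$}

An automorphism fixing $\gh_a$ preserves the weight spaces of $T_a$, so it commutes with $T_a$. Conversely, let $\s$ commute with $T_a$. Then $\s(H)=H+\ell(H)$ on $\gh_a$ for a linear form $\ell$. We check that $\ell=0$.

Assume $n\geq 2$. Take $H=\sum c_iH_i\in\gh_a$ with $c\neq0$ and with a rational coefficient vector. By rescaling, we may assume that the $c_i$ are integers. Spread $\s$ out over a finitely generated subring of $\C$ and reduce modulo maximal ideals of large characteristic $p$. The reduction of $\s$ preserves the centre, which is the polynomial algebra in the $x_i^p$ and $\der_i^p$. It sends
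$$q=H^p-H=\sum c_ix_i^p\der_i^p$$
to $q+\ell(H)^p-\ell(H)$. The only critical value of $q$ is $0$. Hence $\ell(H)^p=\ell(H)$ in all these residue fields, and $\ell(H)$ is rational by Chebotarev's theorem.

Suppose that $\ell\neq0$. Replacing $\s$ by a power and choosing $H$ suitably, we may assume that all $c_i\neq0$ except where $\gh_a$ forces $c_i=0$, and that $\ell(H)$ is a nonzero integer. If some $c_i$ is forced to vanish, then $a$ is a basis vector and $\gh_a$ is spanned by certain $H_j$. In this case $\s(\der_j)\s(x_j)=H_j+\ell(H_j)$. Both factors then have degree one, so they are multiples of $\der_j$ and $x_j$ by their weights, and $\ell=0$.

Otherwise, take a general $\gamma$ in the one-parameter group generated by $H$. It fixes no nonzero linear form. The functionals $\tau$ on $A_n$ with $\tau(fg)=\tau(g\gamma(f))$ form a one-dimensional space: the defining relation determines $\tau$ recursively from $\tau(1)$. Normalize $\tau(1)=1$. Then $\tau\s=\tau$, and therefore $\ell(H)=0$. This contradiction shows that $\St(\gh_a)$ is the centralizer of $T_a$.

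\medskip
{\bf The algebras $B_\l$}. The ring of invariants of $T_a$ in $A_n$ is generated by $H_1,\ldots,H_n,X,Y$. It is a free $\C[H_1,\ldots,H_n]$-module with basis $1,X^j,Y^j$ $(j\geq1)$. For $\l\in\C^n$, let $I_\l$ be its ideal generated by the central elements $\sum c_i(H_i-\l_i)$ with $\sum c_ia_i=0$, and let $B_\l$ be the factor algebra.

In $B_\l$ we can write $H_i=\l_i+a_ih$. Thus $B_\l$ is the generalized Weyl algebra with relations
$$[h,X]=X,\quad [h,Y]=-Y,\quad YX=\alpha(h),\quad XY=\alpha(h-1),$$
where
$$\alpha(h)=\prod_{i=1}^n\prod_{j=0}^{a_i-1}(a_ih+\l_i+j),\qquad \deg\alpha=k.$$
The polynomial $\alpha$ is called {\em reflective} if $\alpha(\rho-h)=\pm\alpha(h)$ for some $\rho\in\C$. We use the following theorem.

\begin{itemize}
\item (\cite{Dix68} for $k=1$, \cite{Dix73} for $k=2$, \cite{BJ} for $k\geq3$) {\em Suppose that $k\leq2$ or that $\alpha$ is not reflective. Then $\Aut(B_\l)$ is generated by the automorphisms $\exp\ad p(X)$, $\exp\ad p(Y)$ and $(X,Y,h)\mapsto(cX,c^{-1}Y,h)$.}
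\end{itemize}

\begin{theorem}\label{weyl}
\begin{enumerate}
\item For every $\l$, the kernel of the homomorphism $\xi_\l:\St(\gh_a)\to\Aut(B_\l)$ is $T_a$.
\item The group $\St(\gh_a)$ is generated by $\mT^n$, $U_+$ and $U_-$. In particular, all its elements are tame.
\item If $k\geq3$ then $\St(\gh_a)=\mT^n\ltimes(U_+*U_-)$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Clearly $T_a\subseteq\ker\xi_\l$. Let $\s\in\ker\xi_\l$, so that $\s(X)-X\in I_\l$. The free basis above shows that the principal symbol of every element of $I_\l$ lies in $I$. If the operator $\s(X)$ had positive order, its symbol would be a nonzero strongly nilpotent element of $I$, contrary to Lemma \ref{rigid}. So $\s(X)\in\C[X]$. Since $\C[X]\cap I_\l=0$, we get $\s(X)=X$. By symmetry, $\s(Y)=Y$.

Let $a_i>0$. Then $\s(x_i)$ is a factor of $X$, so it has order zero and is a multiple of a monomial. It is not a product of two non-units, and therefore $\s(x_i)=\gamma_ix_j$ for some $j$. Comparing $T_a$-weights gives $e_i-e_j\in\Z a$, where $e_1,\ldots,e_n$ is the standard basis of $\Z^n$. Hence $j=i$. In the same way $\s(\der_i)$ is a multiple of $\der_i$.

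Let $a_i=0$. Then $H_i\in\gh_a$ and $\s(\der_i)\s(x_i)=H_i$. So $\s(x_i)$ and $\s(\der_i)$ have total degree one. They are eigenvectors of $\ad H_i$ with eigenvalues $1$ and $-1$, hence multiples of $x_i$ and $\der_i$.

Thus $\s\in\mT^n$, and $\s(X)=X$ means that $\s\in T_a$.

2. We can choose $\l$ so that the quoted theorem applies. Indeed, let $k\geq3$. Then at least two of the $a_i$ are nonzero. The roots of $\alpha$ form clusters of diameter less than $1$, with $a_i$ roots in the $i$th cluster, and the positions of the clusters are arbitrary. If there are two clusters, their sizes are different, since they are coprime with sum at least $3$; place them far apart. If there are more, place them far apart and far from any centrally symmetric configuration. In both cases $\alpha$ is not reflective.

For this $\l$, the group generated by $\mT^n$ and $U_\pm$ maps onto $\Aut(B_\l)$. It contains $\ker\xi_\l$ by statement 1, so it equals $\St(\gh_a)$.

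3. The torus $\mT^n$ normalizes $U_\pm$. It remains to show that no nonempty reduced word in $U_+$ and $U_-$ lies in $\mT^n$.

Filter $B_\l$ by $\deg h=2$ and $\deg X=\deg Y=k$. The graded algebra is a domain. For an automorphism $\s$ of $B_\l$, let $d_X,d_Y,d_h$ be the degrees of $\s(X),\s(Y),\s(h)$. Then $d_X+d_Y=kd_h$.

Suppose that $d_X\geq d_Y$. Then $d_X>d_h$. Let $\s'=\s\circ\exp\ad p(X)$ with $p$ nonconstant. Since $\exp\ad p(X)$ fixes $X$ and sends $h$ to $h-Xp'(X)$, we have
$$d_X'=d_X,\qquad d_h'=d_X\deg p>d_h,\qquad d_Y'\geq(k-1)d_X>d_X'.$$
The symmetric statement holds for $U_-$. So, starting from $d_X=d_Y$, each letter of a reduced word strictly increases $d_h$. Elements of $\mT^n$ fix $h$, and the statement follows. $\Box$

\section{Graded polarizations of the algebra $\CP_2$}

In this section and the next, $R=\CP_2$, $M=\C^4$ is its spectrum, and $T\neq1$ is a torus in $\CG$. The fixed locus of $T$ has Euler characteristic $1$, so it is nonempty. The tangent representation at a fixed point embeds $T$ in $\Sp_4(\C)$. Hence $\dim T\leq2$. The algebra $R$ is graded by the characters of $T$, and the bracket has degree zero.

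\medskip
{\it Definition.} A {\em graded polarization} is the centralizer $C$ of two homogeneous, commuting, algebraically independent, strongly nilpotent elements $f_1,f_2\in R$.

\medskip
The derivations $\ad f_1$ and $\ad f_2$ are linearly independent over $\Frac(R)$. So $C$ is a graded, factorially closed subalgebra of transcendence degree two. Each $c\in C$ is algebraic over $\C(f_1,f_2)$, so $\ad c$ is a $\Frac(C)$-linear combination of the $\ad f_i$. Therefore the elements of $C$ commute and are strongly nilpotent.

\begin{lemma}\label{pol}
\begin{enumerate}
\item Graded polarizations exist.
\item Each graded polarization is a polynomial algebra $\C[u_1,u_2]$, where $u_1,u_2$ are homogeneous and their degrees generate the character group of $T$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Order the character group. The top components of the polynomials in $x_1,x_2$ of degree at most $d$ span a space of dimension $\binom{d+2}{2}$. Their ordinary degrees are $O(d)$. A subalgebra of $R$ of transcendence degree at most one lies in some $\C[f]$, so it has linear growth with respect to the ordinary degree. Hence two of these top components are algebraically independent. They commute and are strongly nilpotent.

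2. Applying $\ad f_1$ and $\ad f_2$ repeatedly to a nonzero homogeneous element of $R$, we reach a nonzero element of $C$. So the degrees occurring in $C$ generate the character group. The algebra $C$ is generated by its homogeneous primes, which are also prime in $R$. We consider these primes up to scalars.

Let $F$ be the field of $T$-invariants in $\Frac(C)$. It is the field of invariants of the connected group $\mG_a^2\rtimes T$ in $\Frac(R)$, so it is algebraically closed in $\Frac(R)$.

If $\dim T=2$ then $F=\C$. The degrees of the homogeneous primes are then linearly independent, so there are exactly two such primes.

Let $\dim T=1$. By L\"uroth's theorem, $F=\C(t)$, where $t=f/g$ and $f,g\in C$ are coprime and homogeneous of the same degree. Distinct members of the pencil spanned by $f$ and $g$ are coprime.

{\em Suppose that $C$ has no nonconstant element of degree zero.} All homogeneous primes then have nonzero degrees of the same sign. For distinct primes $p,q$, some $p^i/q^j$ with $i,j>0$ lies in $F$. Hence a member of the pencil is a power of $p$, and so every member is a power of a prime.

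The pencil maps the simply connected variety $M\setminus\{f=g=0\}$ onto $\mathbb{P}^1$, with connected general fibres. Therefore the orbifold fundamental group of $\mathbb{P}^1$ defined by the multiple fibres is trivial (cf.\ \cite[Lemma 1.5]{Nori}). So there are at most two multiple fibres. Choose a basis $u_1^i,u_2^j$ of the pencil that includes them. Every other homogeneous prime is a linear combination of $u_1^i$ and $u_2^j$.

{\em Suppose that $C$ has a nonconstant element of degree zero.} Some member of the pencil is then constant, and we may take $t\in C$. The primes of degree zero have the form $t-c$.

If all nonzero degrees have the same sign, then every $t-c$ is prime. There is only one prime $u_1$ of nonzero degree, since no $p^i/q^j$ with two such primes lies in $\C(t)$. Thus $C=\C[u_1,t]$.

Otherwise, let $p,q$ be primes whose degrees have opposite signs. Some $p^iq^j$ with $i,j>0$ is a product of factors $t-c$. Each factor has degree zero, so it is divisible by both $p$ and $q$. Thus $p,q$ are precisely the prime factors of one element $t-c$. A prime divides at most one such element. Hence there are exactly two primes $u_1,u_2$ of nonzero degree, and $t\in\C[u_1,u_2]$. $\Box$

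\medskip
{\bf Action functions}. Fix a graded polarization $C=\C[u_1,u_2]$ and put $\d_i=\ad u_i$. Let $R'$ and $C'$ be the localizations of $R$ and $C$ at the nonzero homogeneous elements of $C$. By the local slice theorem, $R'=C'[s_1,s_2]$ with $\d_i=\der/\der s_i$.

Choose a $T$-invariant polynomial $1$-form $\theta$ with $d\theta=\o$. Since $\o(\d_1,\d_2)=0$, we have $\d_1\theta(\d_2)=\d_2\theta(\d_1)$. So there is an element $S\in R'$ of degree zero with
\begin{equation}\label{act}
\d_iS=-\theta(\d_i)\in R,\qquad i=1,2.
\end{equation}
We call $S$ an {\em action function}. Any element of $F$ may be added to it.

The form $\theta+dS$ vanishes on $\d_1$ and $\d_2$. Hence
\begin{equation}\label{eta}
\theta+dS=\eta_1du_1+\eta_2du_2,\qquad \o=d\eta_1\wedge du_1+d\eta_2\wedge du_2,
\end{equation}
where $\eta_i\in R'$ and $\deg\eta_i=-\deg u_i$.

For a homogeneous prime $p\in C$, let $D_p\subset M$ be its zero divisor and $\nu_p$ its valuation. Let $K_p$ be the field of common constants of $\d_1,\d_2$ in $\C(D_p)$.

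\begin{lemma}\label{pole}
\begin{enumerate}
\item The forms $du_1,du_2$ are independent at a general point of $D_p$, and $K_p$ has transcendence degree one.
\item If $S\in R[1/g]$ for a nonzero homogeneous $g\in C$, then $R[1/g]=C[1/g][\eta_1,\eta_2]$.
\item Suppose that $\nu_p(S)<0$ and $\nu_p(cS^m)=0$, where $c\in\Frac(C)$ and $m\geq1$. Then the restriction of $cS^m$ to $D_p$ lies in $K_p$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Factorial closedness gives $pR\cap C=pC$. So some $c\in C$ is nonconstant on $D_p$. Then $dp\wedge dc\neq0$ at a general point of $D_p$. Hence $du_1,du_2$ are independent there, and so are $\d_1,\d_2$. These two vector fields are tangent to the threefold $D_p$, and $c\in K_p$.

2. By (\ref{eta}) and statement 1, the $\eta_i$ have no poles outside $\{g=0\}$. Since $\d_i\eta_j=-\d_{ij}$, the slice theorem applies.

3. By (\ref{act}), the function $\d_i(cS^m)=m\,cS^m\,\d_i(S)/S$ vanishes on $D_p$. $\Box$

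\section{Tori of automorphisms of the algebra $\CP_2$}

If $S\in R$, then $u_1,u_2,\eta_1,\eta_2$ are homogeneous Darboux coordinates on $M$, by Lemma \ref{pole}.(2). In that case $T$ is conjugate in $\CG$ to a subgroup of $\mT^2$. We will find a graded polarization with such an action function.

When $\dim T=1$, we write $a=\deg u_1$ and $b=\deg u_2$ in this section. These integers are coprime, and we may assume that $a>0$. Then $F=\C(t)$ with $t=u_2^au_1^{-b}$. Call $C$ {\em positive} if $\dim T=1$ and $b>0$. Write $D_i$ and $\nu_i$ for $D_{u_i}$ and $\nu_{u_i}$, and put $k_i=-\nu_i(S)$.

We use the following consequence of Lemma \ref{pole}.(1): if $T$ acts nontrivially on $K_p$, then its invariants in $K_p$ are scalars.

\begin{lemma}\label{remove}
\begin{enumerate}
\item If $C$ is not positive, then $S$ can be chosen in $R$.
\item If $C$ is positive, then $S$ can be chosen in $R[1/u_1u_2]$ so that $k_1>0$ implies $b\nmid k_1$, and $k_2>0$ implies $a\nmid k_2$.
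\end{enumerate}
\end{lemma}

{\it Proof}. Let $\dim T=2$. A pole along $D_1$ would give elements $u_2$ and $u_1^{k_1}S$ of $K_{u_1}$ with linearly independent degrees. This is impossible, and the same holds for $D_2$.

Let $\dim T=1$. Call the prime factor of $t-c$ {\em ordinary}, where $c\neq0$ if $b\neq0$ and $c$ is arbitrary if $b=0$. For an ordinary prime $p$, the field $K_p$ contains $u_1\neq0$, so $T$ acts on it nontrivially. If $S$ has a pole of order $j$ along $D_p$, then $(t-c)^jS$ restricts to a scalar $\gamma$. Subtracting $\gamma(t-c)^{-j}$ lowers this pole and creates no other. So we may remove all poles along ordinary primes.

Suppose that $b=0$. The only remaining prime is $u_1$. The field $K_{u_1}$ contains the nonconstant invariant $u_2$, so $T$ acts on it trivially. A pole would give the element $u_1^{k_1}S$ of nonzero degree in this field. Hence $S\in R$.

Suppose that $b<0$, so that $t=u_1^{|b|}u_2^a$. Suppose also that $e=\max(k_1/|b|,k_2/a)$ is positive. Choose $m\geq1$ with $me\in\Z$. The invariant $t^{me}S^m$ lies in $R$. It is a nonzero scalar on $D_i$ if the maximum is attained at $i$, and it is zero on $D_i$ otherwise. Both divisors contain a fixed point of $T$. So the maximum is attained at both indices, and $e\in\Z$ because $a$ and $b$ are coprime. Now $t^eS$ is the same scalar $\gamma$ on both divisors, and subtracting $\gamma t^{-e}$ lowers $e$. After finitely many steps, $S\in R$.

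Suppose that $b>0$. If $k_1>0$ and $b\mid k_1$, subtract a suitable multiple of $t^{k_1/b}$. This lowers $k_1$ and does not affect any pole along $D_2$. Treat $D_2$ in the same way. $\Box$

\medskip
{\bf Positive polarizations}. Let $C$ be positive and let $S$ be as in Lemma \ref{remove}.(2). Evaluating (\ref{eta}) on the vector field that generates $T$ shows that
$$H=au_1\eta_1+bu_2\eta_2$$
lies in $R$ and vanishes at the fixed points. For homogeneous $f$ we have $\{H,f\}=(\deg f)f$.

Let $M^+$ be the common zero set of the homogeneous elements of negative degree, and $M^-$ that of the elements of positive degree. Put $N=D_1\cap D_2$.

\begin{lemma}\label{finite}
The torus $T$ has a unique fixed point $o$. The varieties $M^\pm$ are affine planes with linear actions of $T$, and $N=M^-$. In particular, $M^+\cap N=\{o\}$, and restriction to $M^+$ is injective on $C$.
\end{lemma}

{\it Proof}. We have $M^-\subseteq N$ and $\dim N\leq2$. The tangent weights at a fixed point occur in opposite pairs. By the Bia{\l}ynicki-Birula decomposition \cite{BB}, a zero weight would give $\dim M^-\geq3$. So the fixed points are isolated. Since the Euler characteristic of the fixed locus is $1$, there is exactly one. The same decomposition gives the statement about $M^\pm$.

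The group $\mG_a^2\rtimes T$ has an open orbit in $D_1\setminus N$, by Lemma \ref{pole}.(1). The torus permutes the fibres of $u_2:D_1\setminus N\to\C^*$ transitively. Since $D_1$ is irreducible, every component of a fibre meets the open orbit. Orbits of $\mG_a^2$ are closed, so each component is a single orbit of $\mG_a^2$. Thus $D_1\setminus N$ is the quotient of $\mG_a^2\rtimes T$ by a finite subgroup. Such a subgroup is conjugate into $T$, and hence $D_1\setminus N\simeq\C^2\times\C^*$. The same holds for $D_2\setminus N$.

By Lemma \ref{pole}.(2), $M\setminus(D_1\cup D_2)\simeq\C^2\times(\C^*)^2$. Let $q$ be the Hodge--Deligne polynomial of the affine line. The polynomial of $N$ is
$$q^4-q^2(q-1)^2-2q^2(q-1)=q^2.$$
So the polynomial of $N\setminus M^-$ is zero, and this variety is empty.

Finally, the map $(u_1,u_2):M^+\to\C^2$ has a fibre consisting of one point, so it is dominant. $\Box$

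\begin{lemma}\label{two}
The function $S$ does not have poles along both $D_1$ and $D_2$.
\end{lemma}

{\it Proof}. Suppose that $k_1,k_2>0$. The integers
$$l_1=b/\gcd(b,k_1),\qquad l_2=a/\gcd(a,k_2)$$
are coprime and at least $2$.

Put $h=u_1\eta_1$. The degree zero part of $R[1/u_1u_2]$ is $\C[t^{\pm1},H,h]$. Since $R$ has elements of both positive and negative degree, its invariants generate the field $\C(t,H,h)$. So there is an invariant $f\in R$ of degree $r\geq1$ in $h$. Let $c\in\C[t^{\pm1},H]$ be its leading coefficient. We claim that
\begin{equation}\label{cap}
\nu_i(c)\geq r\Big(1-\frac{2}{l_i}\Big),\qquad i=1,2.
\end{equation}
Replacing $h$ by $u_2\eta_2=(H-ah)/b$ changes $c$ only by a scalar. So it suffices to treat $\nu=\nu_1$. We need three facts.

(i) The restriction of $\nu$ to $\C[t^{\pm1},H]$ is $-b\deg_t$. Indeed, $\d_2H=-bu_2$ does not vanish on $D_1$, so $H$ is nonconstant on $D_1$.

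(ii) We have $\nu(h)=-k_1$. Near a general point of $D_1$, complete $u_1,u_2$ to a system of local coordinates. Evaluate (\ref{eta}) on $V=u_1\der/\der u_1$. This gives $h=\theta(V)+V(S)$, which equals $-k_1S$ up to terms of higher valuation.

(iii) We have $\nu(\der^jf/\der h^j)\geq-j$. Indeed, on $\C[t^{\pm1},H,h]$,
$$\frac{\der}{\der h}=\frac1{bt}\,\ad t=\frac{a}{bu_2}\,\d_2-\frac1{u_1}\,\d_1.$$

Extend $\nu$ to an algebraic closure of $\Frac(R)$. Write $f=c\prod_{j=1}^r(h-\alpha_j)$, with the $\alpha_j$ algebraic over $\C(t,H)$. Let $z$ be a new variable, and take the Gauss extension of $\nu$ with $\nu(z)=1$. By (iii) and Taylor's formula, $\nu(f(h+z))\geq0$. That is,
\begin{equation}\label{gauss}
\nu(c)+\sum_{j=1}^r\min\big(\nu(h-\alpha_j),1\big)\geq0.
\end{equation}

Call a root $\alpha_j$ {\em near} if $\nu(h-\alpha_j)>-k_1$. Divide the polynomial $f(hz)$ by a coefficient of least valuation and reduce it modulo the maximal ideal of $\nu$. The number of near roots is the multiplicity of $z=1$ in the reduction. By (i) and (ii), the exponents that survive are congruent modulo $l_1$. So the reduction has the form $z^e\psi(z^{l_1})$, and there are at most $r/l_1$ near roots.

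A near root contributes at most $1$ to the sum in (\ref{gauss}). Any other root contributes at most $-1$. This proves (\ref{cap}).

Now $\nu_1(c)=-b\deg_tc$ and $\nu_2(c)=a\,{\rm ord}_tc$. Both are nonnegative by (\ref{cap}), so both are zero. Then (\ref{cap}) gives $l_1=l_2=2$, a contradiction. $\Box$

\begin{lemma}\label{one}
If $S\in R[1/u_1]$, then $R$ has a graded polarization that is not positive.
\end{lemma}

{\it Proof}. By Lemma \ref{pole}.(2), $R[1/u_1]=\C[u_1^{\pm1},H,u_2,\eta_2]$.

We first show that $u_1$ restricts to a coordinate of the plane $M^+$. The restriction is nonzero by Lemma \ref{finite}. It is homogeneous for a positive grading, so it suffices to show that it has a nonzero linear part. This is clear if $a=1$.

Let $a>1$, and let $l$ be a prime divisor of $a$. By Smith theory, the fixed locus $W$ of the subgroup $\mu_l\subset T$ is connected. It is smooth, hence irreducible. Its intersection with $\{u_1\neq0\}$ is the surface $u_2=\eta_2=0$. Therefore $W$ is a symplectic surface through $o$, on which $u_2$ vanishes and $\mu_a$ acts trivially. Its weights at $o$ are $\pm d$ with $d>0$ and $a\mid d$.

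The line $W\cap M^+$ has a coordinate of degree $d$. By Lemma \ref{finite}, $u_1$ is nonzero on this line, so $d\mid a$. Thus $d=a$, and $u_1$ is linear on the line, as required.

It follows that $\Sigma=M^+\cap\{u_1=1\}$ is an affine line. The invariant $H$ vanishes on $M^+$. So $\Sigma$ is a closed $\mu_a$-stable curve in the plane $\{u_1=1,\ H=0\}$, which has coordinates $u_2,\eta_2$. By the Abhyankar--Moh--Suzuki theorem \cite{AM}, the ideal of $\Sigma$ is generated by a coordinate $\v(u_2,\eta_2)$ of this plane.

The polynomial $\v$ is an eigenvector of $\mu_a$. Hence it is the restriction to $u_1=1$ of a homogeneous element $w\in\C[u_1^{\pm1},u_2,\eta_2]$. After multiplying by a power of $u_1$, we may assume that $w\in R$. The element $w$ commutes with $u_1$ and is algebraically independent of it. It vanishes on $T\Sigma$, and so on $M^+$.

To see that $w$ is strongly nilpotent, adjoin $v$ with $v^a=u_1$, and put $U=u_2v^{-b}$ and $V=\eta_2v^b$. Then $R\subset\C[v^{\pm1},H,U,V]$ and $w=v^e\v(U,V)$ for some $e$. The derivation $\ad w$ kills $v$ and sends $H$ to $-ew$. On $U$ and $V$ it acts as $v^e$ times the Jacobian derivation of the coordinate $\v$. So it is locally nilpotent.

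The centralizer $C_1$ of $u_1$ and $w$ is therefore a graded polarization. Suppose that its generators have nonzero degrees of the same sign. This sign is positive, since $u_1\in C_1$. By Lemma \ref{finite}, restriction to $M^+$ is injective on $C_1$. But $w$ restricts to zero, a contradiction. $\Box$

\begin{proposition}\label{tori}
Every torus in $\CG$ is conjugate to a subgroup of $\mT^2$.
\end{proposition}

{\it Proof}. Take a graded polarization (Lemma \ref{pol}). If it is positive, then by Lemma \ref{two} we may number its generators so that $S\in R[1/u_1]$. Lemma \ref{one} then gives a polarization that is not positive. Now apply Lemma \ref{remove}.(1). $\Box$

\section{Reductive groups of automorphisms of the algebra $\CP_2$}

Let $G\subset\CG$ be reductive of positive dimension. Its identity component $G^0$ is a one-dimensional torus, or has rank two, or is semisimple of rank one. We treat these three cases in turn.

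\begin{lemma}\label{r1}
If $G^0$ is a one-dimensional torus, then $G$ is conjugate into $\Sp_4(\C)$.
\end{lemma}

{\it Proof}. By Proposition \ref{tori}, we may assume that $G^0=T_a$ with $a\in\N^2$. Put $X=x^a$, $Y=y^a$, $k=a_1+a_2$ and $H=a_2h_1-a_1h_2$. Let ${\cal N}$ be the normalizer of $T_a$ in $\CG$.

The Hamiltonian $H$ vanishes on the fixed locus of $T_a$. So each element of ${\cal N}$ sends $H$ to $\pm H$ and acts on
$$B=R^{T_a}/(H)=\C[X,Y,h]/(XY-ch^k),\qquad c\neq0.$$
This gives a homomorphism $\xi$ from ${\cal N}$ to the group of Poisson automorphisms of $B$.

{\em The kernel of $\xi$ consists of linear maps.} Let $\s\in\ker\xi$. Apply Lemma \ref{rigid} as in the proof of Theorem \ref{weyl}.(1), with the degree in $y_1,y_2$ in place of the order. This gives $\s(X)=X$ and $\s(Y)=Y$. If $a_i=0$ then $H=\pm x_iy_i$. By unique factorization, $\s$ permutes the variables up to scalars.

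{\em The map $\xi$ is surjective.} For $k=1$ this follows from Jung's theorem that plane automorphisms are tame. For $k\geq2$, Makar-Limanov \cite{ML} proved that the automorphisms of the algebra $B$ are generated by the maps $\exp\ad p(X)$, the interchange of $X$ and $Y$, and the rescalings of $X,Y,h$. So a Poisson automorphism is a product of maps $\exp\ad p(X)$ and $\exp\ad p(Y)$ and one monomial Poisson automorphism. The exponentials lift to ${\cal N}$ by the same formulae. The monomial map lifts to an element of $\mT^2$, possibly composed with the Fourier transform.

Identify $B$ with the ring of functions on $\C^2/\mu_k$, where $\mu_k\subset\SL_2(\C)$. The finite group $\xi(G)$ lifts to a finite group $\Gamma\supseteq\mu_k$ of automorphisms of $\C^2$ with Jacobian one. (For $k\geq2$, the lifts exist because $\C^2\setminus\{0\}$ is the universal cover of the smooth locus.)

Finite groups of plane automorphisms are linearizable \cite{Kam}. Let $\psi\Gamma\psi^{-1}$ be linear, where $\psi$ has Jacobian one. If $k\geq2$, then $\psi(0)=0$, and we may arrange that $d\psi(0)=1$. Then $\psi\gamma\psi^{-1}=d\gamma(0)$ for all $\gamma\in\Gamma$, so $\psi$ commutes with $\mu_k$. In all cases $\psi$ descends to $B$ and lifts to ${\cal N}$. Hence we may assume that $\Gamma$ lies in the normalizer of $\mu_k$ in $\SL_2(\C)$.

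Every element of this normalizer is induced by a linear element of ${\cal N}$. For $k\geq3$ the normalizer consists of monomial matrices. For $k\leq2$ it is generated by the flows of $X^{2/k}$ and $Y^{2/k}$, which are quadratic on $M$. Since $\ker\xi$ consists of linear maps, $G$ is linear. $\Box$

\begin{lemma}\label{r2}
If $G^0$ has rank two, then $G$ is conjugate into $\Sp_4(\C)$.
\end{lemma}

{\it Proof}. We may assume that $\mT^2$ is a maximal torus of $G$. The variables are the only primes of nonzero weight, so the normalizer of $\mT^2$ in $\CG$ is linear.

A root subgroup of $G$ is the flow of a homogeneous strongly nilpotent Hamiltonian. By Lemma \ref{mono}, this Hamiltonian is a multiple of a reduced monomial $m$. The opposite root corresponds to the reduced monomial $m'$ of opposite weight, which has the same total degree. The bracket $\{m,m'\}$ is a Hamiltonian for a subtorus of $\mT^2$, so it is quadratic. Hence $m$ is quadratic, and its flow is linear.

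The group $G$ is generated by its root subgroups and the normalizer of its maximal torus. $\Box$

\begin{lemma}\label{sl2}
If $G^0$ is semisimple of rank one, then $G$ is conjugate into $\Sp_4(\C)$.
\end{lemma}

{\it Proof}. Panyushev \cite{Pan} proved that every action of a connected semisimple group on $\C^4$ is linearizable. Choose such coordinates. The form $\o$ need not be constant in them, but $\o=d\theta$ for an invariant polynomial $1$-form $\theta$, and $\o^2$ is a nonzero constant $4$-form.

The representation is symplectic, so $G^0=\SL_2(\C)$ and there are three cases. All automorphisms of $G^0$ are inner. Hence $G=G^0Z$, where the centralizer $Z$ of $G^0$ in $G$ is finite. It suffices to find coordinates in which $\o$ is constant and both $G^0$ and $Z$ act linearly.

(a) {\em $M=\C^2_v\times\C^2_z$, with trivial action on the second factor.} Here
$$\theta=f(z)(v_1dv_2-v_2dv_1)+\beta,$$
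where $\beta$ is a $1$-form in $z$. Since $\o^2=4f\,dv_1\wedge dv_2\wedge d\beta$, both $f$ and $d\beta$ are constant. So $\o$ is constant. Equivariant automorphisms have the form $(v,z)\mapsto(cv,\psi(z))$ with $c\in\C^*$. Now linearize the action of $Z$ on the second factor by a map of Jacobian one.

(b) {\em $M$ is the space of binary cubics.} Let $\Delta$ be the discriminant and $Q$ the cubic covariant. The equivariant polynomial maps $M\to M$ are $v\mapsto f(\Delta)v+g(\Delta)Q(v)$. Hence $\theta=f(\Delta)\theta_0+g(\Delta)d\Delta$, where $\theta_0$ is the invariant linear primitive of a constant symplectic form $\o_0$. Euler's formula gives
$$\o^2=(\Delta f^2)'\,\o_0^2.$$
So $f$ and $\o$ are constant.

We also have the classical identity $\Delta(fv+gQ)=\Delta\cdot(f^2-c\Delta g^2)^2$ with $c\neq0$. For an equivariant automorphism, $f^2-c\Delta g^2$ must therefore be constant. Comparing the parities of the degrees gives $g=0$ and $f\in\C^*$. So $Z$ acts by scalars.

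(c) {\em $M$ is the space of $2\times2$ matrices, with the action by left multiplication.} Let $\Delta=\det$, and let $v^*$ be the adjugate of $v$. The equivariant polynomial maps $M\to M$ are $v\mapsto v\,g(\Delta)$ with $g$ a polynomial matrix. Modulo an exact form,
$$\theta={\rm tr}\big(m(\Delta)\,v^*dv\big)$$
for a unique polynomial matrix $m$ of trace zero.

Put $q=\det m$. Euler's formula shows that $\o^2$ is a nonzero constant $4$-form multiplied by $q+\frac12\Delta q'$. So $q$ is a nonzero constant. Thus $m$ has distinct constant eigenvalues, and $m=gm_0g^{-1}$ with $m_0$ constant and diagonal and $g\in\SL_2(\C[\Delta])$. In the coordinates $v\,g(\Delta)$, the form $\o$ is constant and $G^0$ still acts linearly.

An equivariant automorphism $v\mapsto v\,g(\Delta)$ has constant $\det g$. It preserves $\o$ only if $gm_0g^*=m_0$. Then $g$ is a monomial matrix with constant determinant, so $g$ is constant. Hence $Z$ acts linearly. $\Box$

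\medskip
Lemmas \ref{r1}, \ref{r2} and \ref{sl2} together prove the following theorem.

\begin{theorem}\label{red}
Every reductive algebraic subgroup of $\CG$ of positive dimension is conjugate in $\CG$ to a subgroup of $\Sp_4(\C)$.
\end{theorem}

{\it Question. Is every finite subgroup of $\CG$, or of $\Aut(A_2)$, conjugate to a subgroup of $\Sp_4(\C)$?}

\end{document}
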